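\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\HS}{H_0^{\operatorname{S}}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\title{The zero-dimensional pro-CSM class in Suslin homology}
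\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin, Sun and Yang state that, in characteristic zero, the zero-dimensional pro-Chern-Schwartz-MacPherson class lifts to a natural transformation from constructible functions to the zeroth Suslin homology. We show that no such transformation exists. We then prove the statement for an explicit quotient of Suslin homology, which is optimal up to torsion among quotients compatible with transfers. The proof uses only critical points of monomials and resolution of singularities. We also give a short proof, in its original generality, of their theorem comparing the pro-CSM class with the motivic characteristic class.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Over a field $k$ of characteristic $0$, MacPherson's theorem (\cite{Mac}, \cite{Ken}) attaches a class in the Chow group to every constructible function, compatibly with proper push-forwards. Aluffi (\cite{Alu}) removed the properness assumption by passing to the limit of the Chow groups of all compactifications. In dimension $0$, his \emph{pro-CSM class} is a transformation
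\begin{align}
lC^{SM}_0:\Cons(-)\to lCH_0(-)
\end{align}
which is natural for all morphisms.

\subsection{}
The paper \cite{JSY} of Jin, Sun and Yang contains two main statements on this class. The first identifies it with the compactly supported pro-characteristic class of the unit motive.

\begin{theorem}[\textrm{see Theorem~\ref{th:comp}}]
\label{th:introcomp}
Let $k$ be a perfect field with resolution of singularities and weak factorization. Then $lC^{SM}_0(X)=lC^{\mathrm{c}}_X(\mathbf{1}_X)$ in $lCH_0(X)$ for all $k$-schemes $X$.
\end{theorem}

The proof in \cite[Thm. 4.4]{JSY} computes localized Chern classes by induction on the branches of a normal-crossing divisor. The proof below takes one paragraph and needs no such computation.

\subsection{}
The second statement (\cite[Thm. 1.10, Thm. 4.25]{JSY}) is that $lC^{SM}_0$ lifts to a natural transformation with values in the zeroth \emph{Suslin homology} $\HS$. We cannot prove this as stated, because it is false. Such a lift would send the function $1$ on a point to the class of that point, whereas we have:

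\begin{theorem}[\textrm{see Theorem~\ref{th:no}}]
Let $k$ be any field of characteristic $0$. No natural transformation $\Cons(-)\to\HS(-)$ sends $1_{\Spec k}$ to $[\Spec k]$.
\end{theorem}

The obstruction is the critical value $1/4$ of the function $x(1-x)$.

\subsection{}
The relations in $\HS(X)$ are divisors of functions on curves whose values at infinity equal $1$. Let $qH_0(X)$ be the quotient obtained by allowing these values to be arbitrary non-zero rational numbers (Definition~\ref{def:q}). There are natural maps
\begin{align}
\label{eq:chain}
\HS(X)\twoheadrightarrow qH_0(X)\to lCH_0(X).
\end{align}
For $X=\Gm$, the three groups are $\mathbb{Z}\oplus k^\times$, $\mathbb{Z}\oplus k^\times/\mathbb{Q}^\times$ and $\mathbb{Z}$. Our main result is the following corrected lifting theorem.

\begin{theorem}[\textrm{see Theorem~\ref{th:main}}]
\label{th:intromain}
Let $k$ be a field of characteristic $0$. There is a unique natural transformation $c:\Cons(-)\to qH_0(-)$ such that, for every smooth closed subscheme $U\subset\Gm^N$ of pure dimension $n$ and general $a\in\mathbb{Z}^N$,
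\begin{align}
\label{eq:intronorm}
c_U(1_U)=(-1)^n\,[\textrm{critical scheme of }x_1^{a_1}\cdots x_N^{a_N}\textrm{ on }U].
\end{align}
This transformation lifts $lC^{SM}_0$.
\end{theorem}

In particular, each individual class $lC^{SM}_0(X)$ does lift to $\HS(X)$ (Corollary~\ref{cor:lift}). Up to torsion, the new relations must hold in any quotient of $\HS$ which is compatible with transfers and receives a normalized transformation from $\Cons$ (Proposition~\ref{prop:opt}).

\subsection{}
The proof rests on one observation. Let $\omega$ and $\omega'$ be logarithmic forms with non-zero integer residues. The zeros of $\omega+t\omega'$ can reach the boundary only when a residue vanishes, hence only for $t\in\mathbb{Q}^\times$. So $\omega$ and $\omega'$ have the same cycle of zeros in $qH_0$. This makes~\eqref{eq:intronorm} well defined and additive. Naturality then reduces to finite \'etale covers and to products with $\Gm$, where it is immediate.

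The argument proposed in \cite{JSY} uses the six functors, additivity of traces, weight structures and MacPherson's graph construction. None of these enters the proof of Theorem~\ref{th:intromain}. The construction of $c$ does not use weak factorization either, and the naturality of $lC_0^{SM}$ is recovered as a consequence.

\subsection{}
Several ideas come from earlier work. The degree of~\eqref{eq:intronorm} is the formula of Franecki-Kapranov (\cite{FK}) and Huh (\cite{Huh}) for the Euler characteristic; see also \cite{Sil}. Lemma~\ref{lm:gen} is taken from \cite[\S2]{Huh}. Lemma~\ref{lm:del} refines the deletion-restriction formula of \cite[\S3]{Huh}, and letting an exponent tend to $0$, as in its proof, is familiar in likelihood geometry (\cite{HS}). Esterov (\cite{Est}) constructs additive classes of subvarieties of tori in the cohomology of toric compactifications. Refining a top Chern class by prescribing residues is due to T.~Saito (\cite{Sai}), who takes them equal to $1$.

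For Theorem~\ref{th:introcomp} we claim no new idea. The proof is the classical uniqueness argument for MacPherson's class. The closest earlier treatment is Azouri's (\cite[Rem. 4.10, 4.11]{Azo}), which compares both sides with a third class.

\subsection{}
Uniqueness in Theorem~\ref{th:intromain} refers to the normalization~\eqref{eq:intronorm}; we do not assert that lifting $lC_0^{SM}$ characterizes $c$. The second part of \cite{JSY}, on boundary classes in positive characteristic, is not considered here.

\section{Homology theories of zero-cycles}

\subsection{}
Schemes are separated and of finite type over a field $k$, which has characteristic $0$ except in Section~\ref{sec:comp}. Locally closed subsets carry the reduced structure. We often omit push-forwards along immersions from the notation.

Let $C$ be a smooth connected curve with smooth completion $\overline{C}$, and put $C_\infty=\overline{C}-C$. Let $G\subset k^\times$ be a subgroup. A function $u\in k(C)^\times$ has \textbf{boundary values in $G$} if, at every $y\in C_\infty$, it is regular and $u(y)\in G$. Its divisor is then supported on $C$.

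\begin{definition}
\label{def:q}
For a scheme $X$, let $H_0^G(X)$ be the quotient of $Z_0(X)$ by the cycles $\phi_*\dv(u)$, where $\phi:C\to X$ is a morphism from a smooth connected curve and $u$ has boundary values in $G$. This group is covariant for all morphisms. We write $qH_0(X)=H_0^{\mathbb{Q}^\times}(X)$.
\end{definition}

\subsection{}
\label{num:sus}
We recall why $H_0^{\{1\}}(X)$ is the \textbf{Suslin homology} $\HS(X)$ (see also \cite{Sch}). The relations in $\HS(X)$ are the cycles $W(0)-W(1)$, for integral $W\subset\mathbb{A}^1\times X$ finite and surjective over $\mathbb{A}^1$. By normalization and push-forward, they generate the same group as the cycles
\begin{align}
\label{eq:sus}
\phi_*(t^*[0]-t^*[1])=\phi_*\dv\bigl(t/(t-1)\bigr),
\end{align}
with $t:C\to\mathbb{A}^1$ finite and $\phi:C\to X$ arbitrary. The function $t/(t-1)$ has boundary values $1$. Conversely, if $u$ is non-constant with boundary values $1$, then $t=u/(u-1)$ is finite on $\overline{C}-u^{-1}(1)\subset C$, and $u=t/(t-1)$.

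If $X$ is proper, every $\phi$ extends to $\overline{C}$, so $H_0^G(X)=CH_0(X)$ for all $G$. We obtain the natural maps~\eqref{eq:chain}, where $lCH_0(X)$ is the limit of the groups $CH_0(\overline{X})$ over the compactifications $\overline{X}$ of $X$.

\subsection{}
\label{num:norm}
For a unit $g$ on $X$ and a zero-cycle $z=\sum n_y[y]$, put
\begin{align}
\langle z,g\rangle=\prod_y N_{k(y)/k}(g(y))^{n_y}\in k^\times.
\end{align}
This pairing is multiplicative in $g$. It is trivial on the cycles~\eqref{eq:sus}, because the norm of $\phi^*g$ along $t$ is a unit of $k[t]$, hence constant. So it is defined on $\HS(X)$. Let $\nu:\HS(\Gm)\to k^\times$ be the pairing with the coordinate. Viewing $g$ as a morphism to $\Gm$, we have
\begin{align}
\label{eq:nu}
\langle z,g\rangle=\nu(g_*z).
\end{align}

\begin{example}
\label{ex:Gm}
If $X$ is a smooth connected curve, the relations with $C=X$ and $\phi=\mathrm{id}$ suffice to define $H_0^G(X)$. Indeed, $\phi_*\dv(u)$ is zero for constant $\phi$. Otherwise it is the divisor of the norm of $u$, which has boundary values in $G$. In particular, $H_0^G$ has pull-backs along finite morphisms of smooth connected curves.

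A cycle of degree $0$ on $\Gm$ is the divisor of a unique $u$ with $u(\infty)=1$. Writing $u$ as a quotient of monic polynomials gives $\nu(\dv u)=u(0)$. Therefore $(\deg,\nu)$ induces an isomorphism $H_0^G(\Gm)\simeq\mathbb{Z}\oplus k^\times/G$.
\end{example}

\subsection{}
The group $\Cons(X)$ of \textbf{constructible functions} is generated by the characteristic functions $1_V$ of locally closed subsets. For a morphism $f$, the value of $f_*1_V$ at a point is the Euler characteristic of the geometric fiber of $f_{|V}$ over that point. This makes $\Cons$ a functor (\cite[Thm. 5.1]{Alu}, applied over $\overline{k}$), and it is the functor used in \cite{JSY}. We need only two values: a finite fiber contributes its number of geometric points, without multiplicities, and a fiber $\Gm$ contributes $0$.

\section{Relation with the motivic characteristic class}
\label{sec:comp}

\subsection{}
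\label{num:alu}
In this section, as in \cite[Thm. 4.4]{JSY}, $k$ is a perfect field with embedded resolution of singularities and weak factorization. A \textbf{good compactification} of a smooth scheme $U$ is a smooth proper scheme $\overline{U}$ containing $U$ as the complement of a simple normal-crossing divisor $D$.

Aluffi's classes $lC_0^{SM}(X)\in lCH_0(X)$ have the following defining properties (\cite[Prop. 4.3, Def. 4.4]{Alu}).
\begin{enumerate}
\item They are additive for finite partitions into locally closed subsets. They thus define homomorphisms $\Cons(X)\to lCH_0(X)$.
\item If $\overline{U}$ is a good compactification of pure dimension $n$, the image of $lC_0^{SM}(U)$ in $CH_0(\overline{U})$ is $(-1)^nc_n(\Omega^1_{\overline{U}}(\log D))\cap[\overline{U}]$.
\end{enumerate}

\subsection{}
\label{num:JY}
A constructible motivic spectrum $K$ on a scheme $S$ has a \textbf{characteristic class} $C_S(K)\in CH_0(S)$ (\cite[Def. 5.1.3]{JY}), with the following properties.
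\begin{enumerate}
\item It is additive in distinguished triangles (\cite[Thm. 4.2.8]{JY}).
\item For $g:Y\to S$ proper, $C_S(g_!K)=g_*C_Y(K)$ (\cite[Cor. 5.1.8]{JY}).
\item For $Y$ smooth of dimension $n$, $C_Y(\mathbf{1}_Y)=c_n(T_Y)\cap[Y]$ (\cite[Example 5.1.16]{JY}).
\end{enumerate}
By definition, $lC^{\mathrm{c}}_X(\mathbf{1}_X)$ is the family of the classes $C_{\overline{X}}(j_!\mathbf{1}_X)$, indexed by the compactifications $j:X\to\overline{X}$.

\begin{theorem}
\label{th:comp}
For every scheme $X$, the classes $lC^{SM}_0(X)$ and $lC^{\mathrm{c}}_X(\mathbf{1}_X)$ are equal in $lCH_0(X)$.
\end{theorem}
\proof
For a morphism $f:X\to S$ to a proper scheme, put
\begin{align}
\delta(f)=f_*lC_0^{SM}(X)-C_S(f_!\mathbf{1}_X)\in CH_0(S).
\end{align}
We show that $\delta(f)=0$ by induction on $n=\dim X$, the empty scheme being trivial. The theorem is the case where $f$ is a compactification. For $Z\subset X$ closed, \ref{num:alu}(1), \ref{num:JY}(1) and the localization triangle give $\delta(f)=\delta(f_{|Z})+\delta(f_{|X-Z})$. So we may assume $X$ integral, and by induction $\delta(f)$ is unchanged on restriction to a dense open subset. Choose a compactification $\overline{X}$ and resolve the closure of the graph of $f$ in $\overline{X}\times S$. This gives a morphism $g:Y\to S$ with $Y$ smooth and proper, which agrees with $f$ on a common dense open subset of $X$ and $Y$. Hence $\delta(f)=\delta(g)$. Both terms of $\delta(g)$ equal $g_*(c_n(T_Y)\cap[Y])$, by~\ref{num:alu}(2) with $D=\emptyset$ and by~\ref{num:JY}(2),(3).
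\endproof

\section{Failure of functoriality in Suslin homology}

\begin{theorem}
\label{th:no}
Let $k$ be a field of characteristic $0$. There is no natural transformation $T:\Cons(-)\to\HS(-)$ with $T(1_{\Spec k})=[\Spec k]$.
\end{theorem}
\proof
Suppose that $T$ exists. By naturality, $T(1_{\{v\}})=[v]$ for every $v\in\Gm(k)$. Let $U=\mathbb{A}^1-\{0,1\}$, with coordinate $x$, and put
\begin{align}
z=T(1_U)\in\HS(U),\qquad \epsilon=\nu(T(1_{\Gm}))\in k^\times.
\end{align}
Each of the units $x$ and $1-x$ identifies $U$ with $\Gm-\{1\}$. Their product $g:U\to\Gm$ has two points in every geometric fiber, except for the single point $1/2$ over $1/4$. Therefore
\begin{align}
x_*1_U=(1-x)_*1_U=1_{\Gm}-1_{\{1\}},\qquad g_*1_U=2\cdot1_{\Gm}-1_{\{1/4\}}.
\end{align}
Applying $\nu\circ T$ and using naturality and~\eqref{eq:nu}, we find
\begin{align}
\langle z,x\rangle=\langle z,1-x\rangle=\epsilon,\qquad\langle z,x(1-x)\rangle=4\epsilon^2.
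\end{align}
The pairing is multiplicative, so $4=1$ in $k$, a contradiction.
\endproof

\begin{remark}
The proof of \cite[Thm. 4.25]{JSY} asserts, by analogy with the case of $lCH_0$, that the homological characteristic class of a motive depends only on its rank function. That step is not proved there, and it is the step from which naturality on $\Cons$ is deduced. Theorem~\ref{th:no} does not contradict the existence of a lift for each $X$ separately (\cite[Cor. 4.12]{JSY}).
\end{remark}

\subsection{}
The same computation shows which relations have to be added. We say that a subfunctor $R\subset\HS(-)$ is \textbf{compatible with transfers} if it is stable under pull-back along finite morphisms of smooth connected curves. By Example~\ref{ex:Gm}, the kernel of $\HS\to qH_0$ has this property. The next result is not used in the later sections.

\begin{proposition}
\label{prop:opt}
Let $R\subset\HS(-)$ be compatible with transfers. Assume that some natural transformation $\Cons\to\HS/R$ sends $1_{\Spec k}$ to $[\Spec k]$. Then every element of the kernel of $\HS(X)\to qH_0(X)$ has a positive multiple in $R(X)$.
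\end{proposition}
\proof
Let $G=\nu(R(\Gm))$. If $\xi\in R(\Gm)$ and $\nu(\xi)=\gamma$, subtract from $\xi$ its image under the constant map with value $1$. By Example~\ref{ex:Gm}, this shows that $[\gamma]-[1]\in R(\Gm)$ for all $\gamma\in G$.

For $m\geqslant1$, the map $g=x^m(1-x):U\to\Gm$ is finite of degree $m+1$. It has exactly one critical point, which is simple and has value $v_m=m^m/(m+1)^{m+1}$. So $g_*1_U=(m+1)1_{\Gm}-1_{\{v_m\}}$. The proof of Theorem~\ref{th:no}, read in $k^\times/G$, now gives $v_m\in G$. By induction $m^m\in G$ for all $m$, so every element of $\mathbb{Q}^\times$ has a positive power in $G$.

It remains to show that $\dv(u)\in R(C)$ whenever $u\in k(C)^\times$ has boundary values in $G$. For $y\in C_\infty$, choose a non-constant regular function on the affine curve $\overline{C}-\{y\}$ which vanishes on $C_\infty-\{y\}$, and let $h_y$ be its reciprocal. The function
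\begin{align}
u_y=(h_y-u(y))/(h_y-1)
\end{align}
takes the value $u(y)$ at $y$ and the value $1$ on the rest of $C_\infty$. Its divisor is the pull-back of $[u(y)]-[1]$ to $h_y^{-1}(\Gm)\subset C$, so it lies in $R(C)$. Finally, $u/\prod_yu_y$ has boundary values $1$, so its divisor is zero in $\HS(C)$.
\endproof

\section{The critical class}

\subsection{}
\label{num:chart}
Let $U$ be a smooth scheme of pure dimension $n$. A \textbf{chart} of $U$ is a finite unramified morphism $x=(x_1,\dots,x_N):U\to\Gm^N$, for example a closed immersion. We call $U$ \textbf{charted} if it has a chart. In that case $U$ is affine, and the following schemes are also charted:
\begin{enumerate}
\item smooth closed subschemes of $U$ of pure dimension;
\item principal open subsets $\{g\neq0\}$, with chart $(x,g)$;
\item finite \'etale covers of $U$, and the product $U\times\Gm$.
\end{enumerate}

Every integral scheme has a smooth dense open subset which is closed in a torus: take a smooth affine open subset and invert a finite set of non-zero generators of its ring. By noetherian induction, any finite partition of a scheme into constructible subsets is refined by a \textbf{charted partition}, that is, a finite partition into connected charted locally closed subschemes.

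\subsection{}
\label{num:hir}
We use resolution of singularities (\cite{Hir}) in the following form. Every compactification of $U$ is dominated by a good compactification $\overline{U}$, with boundary $D$. Given a smooth divisor $F\subset U$, one can also arrange that $D+\overline{F}$ has simple normal crossings.

For a unit $h$ on $U$, let $\Crit(h)\subset U$ be the zero scheme of $dh$; for $n=0$ this is $U$. We say that $h$ is \textbf{adapted} to $\overline{U}$ if $\Crit(h)$ is finite and $\ord_{D_i}(h)\neq0$ for every component $D_i$ of $D$. The section $\dlog h$ of $\Omega^1_{\overline{U}}(\log D)$ has constant residue $\ord_{D_i}(h)$ along $D_i$. So if $h$ is adapted, this section has no zero on $D$, and its zero scheme on $\overline{U}$ is $\Crit(h)$.

We say that a property holds for \textbf{general} $a\in\mathbb{Z}^N$ if it holds outside the zero set of a non-zero polynomial over $k$. Since $\mathbb{Z}^N$ is Zariski dense in $\mathbb{A}^N_k$, finitely many such properties can be satisfied at once.

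\begin{lemma}
\label{lm:gen}
Let $x$ be a chart of $U$, let $\overline{U}$ be a good compactification, and let $F\subset U$ be closed of dimension $<n$. For general $a$, the monomial $x^a=\prod_jx_j^{a_j}$ is adapted to $\overline{U}$ and has no critical point on $F$.
\end{lemma}
\proof
Suppose that all the $x_j$ were units at the generic point of some $D_i$. As $x$ is proper, the valuation $\ord_{D_i}$ would then have a center on $U$, which is impossible since $\overline{U}$ is separated. So $a\mapsto\ord_{D_i}(x^a)$ is a non-zero linear form.

Since $x$ is unramified, the forms $\dlog x_j$ generate $\Omega^1_U$. The pairs $(y,a)\in U\times\mathbb{A}^N$ such that $\sum_ja_j\dlog x_j$ vanishes at $y$ therefore form a vector bundle of rank $N-n$ over $U$. Its total space has dimension $N$, and its restriction to $F$ has dimension $<N$. Hence its general fiber over $\mathbb{A}^N$ is finite and does not meet $F$.
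\endproof

\begin{lemma}
\label{lm:pencil}
Let $P$ be smooth and proper of pure dimension $n$, and let $D+D'$ be a simple normal-crossing divisor on $P$, where $D'$ may be empty. Let $\omega,\omega'$ be sections of $\Omega^1_P(\log(D+D'))$ with finite zero schemes $Z,Z'$. Assume that their residues along every component of $D$ lie in $\mathbb{Q}^\times$. Then $[Z]=[Z']$ in $qH_0(P-D)$.
\end{lemma}
\proof
Let $\Gamma\subset P\times\mathbb{P}^1$ be the zero scheme of $t_0\omega+t_1\omega'$, and put $t=t_1/t_0$. Its fibers over $0$ and $\infty$ are $Z$ and $Z'$. Being proper, $\Gamma\to\mathbb{P}^1$ is thus finite over an open subset $B$ containing $0$ and $\infty$. Moreover, $\Gamma$ is locally defined by $n$ equations in a smooth scheme of dimension $n+1$. So $\Gamma_B$ is Cohen-Macaulay of pure dimension $1$, or empty, and it is flat over $B$.

Let $\overline{C}_j$ be the normalizations of the closures of the components of $\Gamma_B$. Let $m_j$ be the multiplicities of these components, and let $\phi_j:\overline{C}_j\to P$ be the projections. The cycle of an effective Cartier divisor is the sum of its restrictions to the components, weighted by their multiplicities (\cite[Lemma 1.7.2]{Ful}). Hence
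\begin{align}
[Z]-[Z']=\sum_jm_j\,\phi_{j*}\dv(t_{|\overline{C}_j}).
\end{align}
At a point of $\overline{C}_j$ over a component of $D$, taking residues gives $t_0r+t_1r'=0$ with $r,r'\in\mathbb{Q}^\times$, so $t=-r/r'$. Thus $t$ has boundary values in $\mathbb{Q}^\times$ on $C_j=\phi_j^{-1}(P-D)$, and each term is a relation in $qH_0(P-D)$.
\endproof

\begin{definition}
\label{def:c}
Let $U$ be charted of pure dimension $n$. Its \textbf{critical class} is
\begin{align}
c(U)=(-1)^n[\Crit(h)]\in qH_0(U),
\end{align}
where $h$ is a unit adapted to some good compactification.
\end{definition}

\subsection{}
\label{num:wd}
This class is independent of the choices. Two units adapted to the same compactification give the same class, by Lemma~\ref{lm:pencil} with $D'=\emptyset$. Any two good compactifications have a common adapted unit, by Lemma~\ref{lm:gen}. In particular, $c(U)$ can be computed from a general monomial in any chart.

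\begin{lemma}
\label{lm:two}
Let $U$ be charted.
\begin{enumerate}
\item If $\pi:V\to U$ is finite \'etale of degree $d$, then $\pi_*c(V)=d\cdot c(U)$.
\item We have $c(U\times\Gm)=0$.
\end{enumerate}
\end{lemma}
\proof
Let $x$ be a chart of $U$. Then $x\circ\pi$ is a chart of $V$, and $\Crit(x^a\circ\pi)=\pi^{-1}\Crit(x^a)$. This gives (1). For (2), use the chart $(x,t)$: the monomial $x^at^b$ has no critical point when $b\neq0$.
\endproof

\begin{proposition}
\label{prop:add}
If $U$ is charted and $U=\coprod_\alpha V_\alpha$ is a charted partition, then $c(U)=\sum_\alpha c(V_\alpha)$ in $qH_0(U)$.
\end{proposition}

The proof is a second application of Lemma~\ref{lm:pencil}, and is given in Section~\ref{sec:add}.

\section{Functoriality of the critical class}

\begin{theorem}
\label{th:main}
Let $k$ be a field of characteristic $0$. There is a unique natural transformation
\begin{align}
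c:\Cons(-)\to qH_0(-)
\end{align}
such that $c_U(1_U)=(-1)^n[\Crit(x^a)]$ for every smooth closed $U\subset\Gm^N$ of pure dimension $n$ and general $a$. Its composite with $qH_0\to lCH_0$ is $lC_0^{SM}$. In particular, if $\overline{X}$ is a good compactification of $X$, of pure dimension $n$ and with boundary $D$, then
\begin{align}
c_{\overline{X}}(1_X)=(-1)^nc_n(\Omega^1_{\overline{X}}(\log D))\cap[\overline{X}]\in CH_0(\overline{X}).
\end{align}
\end{theorem}
\proof
\emph{Construction and uniqueness.} For $\varphi\in\Cons(X)$, choose a charted partition $X=\coprod_\alpha V_\alpha$ such that $\varphi$ has a constant value $m_\alpha$ on each $V_\alpha$. Put
\begin{align}
c_X(\varphi)=\sum_\alpha m_\alpha\,c(V_\alpha).
\end{align}
Any two such partitions have a common refinement. By Proposition~\ref{prop:add}, $c_X$ is therefore a well-defined homomorphism, and it commutes with push-forward along immersions. It has the required normalization by~\ref{num:wd}. By~\ref{num:chart}, the functions $1_V$ with $V$ smooth, connected and closed in a torus generate $\Cons(X)$. This gives uniqueness.

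\emph{Naturality.} We show that $c$ commutes with push-forward along any $f:Y\to X$. After partitioning $Y$, we may assume that $Y$ is affine and maps into an affine open subset of $X$. Then $f$ is a composite of immersions and of projections $p:S\times\mathbb{A}^1\to S$. So it suffices to treat $p$.

Let $W\subset S\times\mathbb{A}^1$ be an integral closed subscheme, and let $S'$ be the closure of $p(W)$. Either $W=S'\times\mathbb{A}^1$, or $W\to S'$ is generically finite. In the second case it is finite \'etale over a dense open subset, since $k$ has characteristic $0$. So there are a dense charted open subset $U\subset S'$ and a dense open subset $V\subset W$ of one of the following two kinds.
\begin{enumerate}
\item $V=U\times\Gm$. Then $p_*1_V=0$ and $p_*c(V)=0$.
\item $V\to U$ is finite \'etale of degree $d$. Then $p_*1_V=d\cdot1_U$ and $p_*c(V)=d\cdot c(U)$.
\end{enumerate}
Here we used Lemma~\ref{lm:two}. By noetherian induction these functions $1_V$ generate $\Cons(S\times\mathbb{A}^1)$, so $c$ commutes with $p_*$.

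\emph{Comparison.} By additivity, it suffices to show that $c(U)$ maps to $lC_0^{SM}(U)$ for $U$ charted. By~\ref{num:hir}, this can be checked on each good compactification $\overline{U}$. If $h$ is adapted to $\overline{U}$, then $\dlog h$ is a section of the rank $n$ bundle $\Omega^1_{\overline{U}}(\log D)$ with finite zero scheme $\Crit(h)$. So $[\Crit(h)]$ represents the top Chern class of this bundle (\cite[Prop. 14.1]{Ful}), and we conclude by~\ref{num:alu}(2). The last formula of the theorem then follows from~\ref{num:alu}(2) applied to $X$.
\endproof

\begin{corollary}
\label{cor:lift}
Let $X=\coprod_\alpha V_\alpha$ be a charted partition of a scheme, and let $h_\alpha$ be a general monomial in a chart of $V_\alpha$. Then the class
\begin{align}
\sum_\alpha(-1)^{\dim V_\alpha}[\Crit(h_\alpha)]\in\HS(X)
\end{align}
lifts $lC_0^{SM}(X)$, and its image in $qH_0(X)$ is independent of all choices.
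\end{corollary}
\proof
Its image in $qH_0(X)$ is $c_X(1_X)$.
\endproof

\section{Proof of Proposition~\ref{prop:add}}
\label{sec:add}

\subsection{}
We first remove one smooth hypersurface, and then reduce to this case by Bertini's theorem.

\begin{lemma}
\label{lm:del}
Let $U$ be charted, and let $g\in\mathcal{O}(U)$ be such that $g$ and $dg$ have no common zero. Put $F=\{g=0\}$. Then $c(U)=c(U-F)+c(F)$ in $qH_0(U)$.
\end{lemma}
\proof
Let $n=\dim U$. Choose a good compactification $\overline{U}$ such that $D+\overline{F}$ has simple normal crossings. It is also a good compactification of $U-F$; let $h'$ be a unit on $U-F$ adapted to it. Apply Lemma~\ref{lm:gen} to a chart of $U$ and to its restriction to $F$. We obtain a unit $h$ on $U$ which is adapted to $\overline{U}$, has no critical point on $F$, and is such that $h_{|F}$ computes $c(F)$.

Let $Z$ be the zero scheme of $\dlog h$, viewed as a section of $\Omega^1_{\overline{U}}(\log(D+\overline{F}))$. It does not meet $D$, where the residues are non-zero, and it equals $\Crit(h)$ on $U-F$. Near a point of $F$, choose \'etale coordinates $g,y_2,\dots,y_n$ and write
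\begin{align}
\dlog h=s_1\,dg+\sum_{i\geqslant2}s_i\,dy_i=gs_1\dlog g+\sum_{i\geqslant2}s_i\,dy_i.
\end{align}
The ideal of $Z$ is $(gs_1,s_2,\dots,s_n)$. A point of $Z\cap F$ is not critical for $h$, so $s_1$ is a unit there. Locally the ideal is then $(g,s_2,\dots,s_n)$, which is the ideal of $\Crit(h_{|F})$. Hence $Z=\Crit(h)\amalg\Crit(h_{|F})$ as schemes.

Now Lemma~\ref{lm:pencil}, applied to $\dlog h$ and $\dlog h'$ with $D'=\overline{F}$, gives
\begin{align}
[\Crit(h')]=[\Crit(h)]+[\Crit(h_{|F})]\in qH_0(U).
\end{align}
Multiplying by $(-1)^n$, we obtain $c(U-F)=c(U)-c(F)$.
\endproof

\begin{lemma}
\label{lm:bert}
Let $U$ be smooth, connected and affine, and let $Z\subsetneq U$ be closed. There are non-zero $g_1,\dots,g_r\in\mathcal{O}(U)$ with the following properties, where $U_0=U$ and $U_i=\{g_1\cdots g_i\neq0\}$:
\begin{enumerate}
\item $g_i$ and $dg_i$ have no common zero on $U_{i-1}$;
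\item $U_r$ does not meet $Z$.
\end{enumerate}
\end{lemma}
\proof
We use noetherian induction on $Z$, taking $r=0$ if $Z$ is empty. Let $g$ be a general $k$-linear combination of a finite set of generators of the radical ideal of $Z$. These generators have no common zero on $U-Z$. So by Bertini's theorem in characteristic $0$, $g$ and $dg$ have no common zero there.

Fix a smooth point of $Z$. As $Z\neq U$, some generator has non-zero differential at this point, and hence so does a general $g$. Thus $Z'=\{g=0,\ dg=0\}$ is strictly contained in $Z$. It remains to append $g$ to a sequence for $Z'$.
\endproof

\noindent
\emph{Proof of Proposition~\ref{prop:add}.}
We use induction on $n=\dim U$, the case $n=0$ being clear. For a scheme $X$ of dimension $<n$, let $c(X)\in qH_0(X)$ be the sum of the critical classes of the members of a charted partition. By the induction hypothesis and passage to common refinements, $c(X)$ is independent of the partition. It extends Definition~\ref{def:c}, and it is additive for finite partitions into locally closed subsets.

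We may assume $U$ connected. Then exactly one member $V$ of the given partition is dense, and it is open. We have to show that $c(U)=c(V)+c(U-V)$. Apply Lemma~\ref{lm:bert} to $Z=U-V$, and put $W=U_r\subset V$. By~\ref{num:chart}, the schemes $U_{i-1}$ and $V\cap U_{i-1}$ are charted. Apply Lemma~\ref{lm:del} to $g_i$ on each of them, and sum over $i$. This gives
\begin{align}
c(U)=c(W)+c(U-W),\qquad c(V)=c(W)+c(V-W).
\end{align}
Since $\dim(U-W)<n$, we also have $c(U-W)=c(U-V)+c(V-W)$. The result follows by subtraction.
\qed

\end{document}
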